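\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Multispecies cross-diffusions: the localisation limit\\ without the full rank assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the localisation limit of multispecies aggregation systems without diffusion. Doumic, Hecht, Perthame and Peurichard proved it for factorised kernels and an interaction matrix of full rank, and asked whether the rank condition can be removed.

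We prove the limit, globally in time and in any dimension, as soon as the \emph{distinct} columns of the matrix are linearly independent. Each species may have its own kernel and drifts are allowed. We need no moment of the kernels, no convolution square root, and no uniform $L^2$ bound on the data.

The condition on the columns is sharp for systems with drift: for every other positive semidefinite matrix, explicit solutions with a constant drift on the torus have the wrong limiting flux. For smooth data without drift, the limit holds for every positive semidefinite kernel until the local solution becomes singular, with an error $O(\eps^2)$ for centred kernels of finite variance.
\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification.} 35Q92, 35K65, 35R09, 35B25.\\
\textit{Keywords and phrases.} Cross-diffusion; Localisation limit; Positive definite kernels; Hyperbolic--parabolic systems.

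\section{Introduction}

Populations of cells or animals that avoid crowding over a short range $\eps$ are often described by aggregation equations. For $N$ species with densities $u^i_\eps\ge0$, these read
\begin{equation}\label{nl}
\p_t u^i_\eps-\dv\big[u^i_\eps(\nabla p^i_\eps+b^i)\big]=0,\qquad
p^i_\eps=\sum_{j=1}^N K^{ij}_\eps*u^j_\eps,\qquad K_\eps(x)=\frac1{\eps^{d}}K\Big(\frac x\eps\Big).
\end{equation}
Here $x\in\Omega$, where $\Omega=\R^d$ or $\T^d=(\R/2\pi\mathbb Z)^d$ and $d\ge1$. The drifts $b^i$ are given, and $b=0$ is the main case. The \emph{localisation limit} $\eps\to0$ formally leads to
\begin{equation}\label{loc}
\p_t u^i-\dv\big[u^i(\nabla p^i+b^i)\big]=0,\qquad p=Gu,\qquad G=(\gamma^{ij}):=\int_{\R^d}K(x)\dd x .
\end{equation}

For one species, the limit goes back to \cite{LMG}, where $K=\check\rho*\rho$ with $\rho\geq0$ and $\check\rho=\rho(-\cdot)$. Gradient flow proofs are given in \cite{BE,CEW}, and rates under further conditions on the kernel in \cite{AZ,CEFS}. For systems with linear diffusion, positive definite kernels are treated in \cite{JPZ}. Without diffusion, two species are considered in \cite{BE}, and the reference result for $N$ species is that of Doumic, Hecht, Perthame and Peurichard \cite{DHPP}. They take
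\begin{equation}\label{fact}
K^{ij}=\gamma^{ij}\,\check\rho^i*\rho^j,\qquad G=A^TA,\qquad \rho^i\ge0,\qquad \int_{\R^d}\rho^i=1,
\end{equation}
and assume that $A$ has rank $N$, that the $\rho^i$ have a finite moment of order $\frac{d+2}2$, and that the data are bounded in $L^2$, in entropy and in second moment. They observe convergence numerically for $\gamma^{ij}=1$ and Gaussians $\rho^i$ of different widths, and leave the removal of the rank condition open.

When $G$ is singular, \eqref{loc} is hyperbolic--parabolic and the individual densities have no compactness. On the torus it has local classical solutions for positive data \cite{DHJ}, and global measure-valued solutions are constructed in \cite{HJ}. The localisation limit is known when all species follow one common Brinkman pressure \cite{DDMS,ES,DS}. The total density then solves a closed equation, which is no longer true when the $\rho^i$ differ. For two species with different mobilities, weak solutions for general bounded data were recently obtained for $d=1$ in \cite{El}, where higher dimensions and more species are left open.

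\medskip

The paper has three parts. In Sec.~\ref{sec:main} we prove the limit when the distinct columns of $G$ are linearly independent. This covers the matrices of \cite{DHPP}, their numerical example, and all the intermediate block structures. The kernel need not have the form \eqref{fact}. A convergence of norms in Fourier variables replaces the usual commutator estimate and identifies the total flux of each group of equal columns. The individual fluxes are then found by comparing energy dissipations. This last idea is that of \cite{SS}, and it was used for a common pressure in \cite{Ja,DDMS,ES,DS}. Here it requires an energy equality for unbounded weak solutions of a system, which we prove.

In Sec.~\ref{sec:counter} we show that the result fails for every other matrix. The counterexample uses a constant drift on the torus; a variant has no drift but infinite mass. In Sec.~\ref{sec:smooth} we prove that, for smooth data, no condition on the rank is needed before the first singularity. The question that remains open is stated in Sec.~\ref{sec:concl}.

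\section{The case of independent or repeated columns}\label{sec:main}

We fix $T>0$ and set $\Omega_T=(0,T)\times\Omega$. We write $\hat f(\xi)=\int fe^{-\ii x\cdot\xi}\dd x$, and $\mathrm d\xi$ is the measure on $\R^d$ or $\mathbb Z^d$ for which Plancherel's identity holds. On the torus, $K_\eps*f(x)=\int_{\R^d}K_\eps(z)f(x-z)\dd z$, and the weight $|x|$ below is omitted. Constants $C,c>0$ do not depend on $\eps\in(0,1]$.

Our basic assumption is that the kernel is positive semidefinite:
\begin{equation}\label{K1}
K\in L^1(\R^d;\R^{N\times N}),\qquad K(-x)=K(x)^T,\qquad \hat K(\xi)\ge0\quad\forall\xi\in\R^d .
\end{equation}
We set $\kappa=\sup|\hat K|$, so that $\hat K^2\le\kappa\hat K$. We write $i\sim j$ when the columns $i$ and $j$ of $G=\hat K(0)$ are equal. The classes of this relation are denoted by $I,J$, and $P_I$ is the projection on the coordinates in $I$. In this section we also assume, for some $\sigma\in(0,2]$,
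\begin{gather}
\gamma^{ii}>0\quad\forall i,\qquad P_I\hat K(\xi)P_I\le C\hat K(\xi)\quad\forall I,\ \forall\xi,\label{K2}\\
b^i\in W^{1,\infty}(\Omega)^d,\qquad b^i=b^j\quad\text{and}\quad K^{ij}(x)\ge -C(1+|x|)^{-d-\sigma}\quad\text{whenever } i\sim j.\label{K3}
\end{gather}
For $i\in I$ and $j\in J$ we may write $\gamma^{IJ}=\gamma^{ij}$, $b^I=b^i$ and $p^I=p^i$. With the class totals $n^I=\sum_{i\in I}u^i$, we have $p^I=\sum_J\gamma^{IJ}n^J$. By \eqref{K2} at $\xi=0$, the reduced matrix $\Gamma=(\gamma^{IJ})$ is positive definite. Equivalently, the distinct columns of $G$ are linearly independent.

For the initial data we only assume
\begin{equation}\label{data}
u^{i,0}_\eps\ge0,\qquad \int_\Omega\big(1+|x|+|\ln u^{i,0}_\eps|\big)u^{i,0}_\eps\dd x\le C .
\end{equation}
We use the entropy $H(u)=\sum_i\int u^i\ln u^i$, the fluxes $F^i_\eps=u^i_\eps\nabla p^i_\eps$, and
\[
E_\eps=\frac12\int\hat u_\eps^*\hat K(\eps\xi)\hat u_\eps\dd\xi,\qquad
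D_\eps=\int|\xi|^2\,\hat u_\eps^*\hat K(\eps\xi)\hat u_\eps\dd\xi,\qquad
W_\eps=\sum_i\int_\Omega u^i_\eps|\nabla p^i_\eps|^2 .
\]
The same quantities for $u$, $p$ and $G$ are called $E,D,W$.

A \emph{weak solution} of \eqref{nl} is a nonnegative distributional solution $u_\eps\in L^2(\Omega_T)^N$, weakly continuous from $[0,T]$ to $L^1$, such that $u_\eps(0)=u_\eps^0$, $D_\eps\in L^1(0,T)$ and
\begin{align}
H(u_\eps(t))+\int_0^tD_\eps&\le H(u^0_\eps)+\sum_i\int_0^t\!\!\int_\Omega u^i_\eps\dv b^i&&\text{for all }t,\label{ent}\\
E_\eps(t)+\int_s^t\Big(W_\eps+\sum_i\int_\Omega F^i_\eps\cdot b^i\Big)&\le E_\eps(s)&&\text{for a.e. $s$ and all }t\ge s.\label{en}
\end{align}
The $L^2$ norm need not be bounded in $\eps$. Since $\|\nabla p_\eps\|_{L^2}^2\le\kappa D_\eps$, the fluxes are integrable and the masses are conserved. Relations \eqref{ent}--\eqref{en} are those on which \cite{DHPP} is based. If $K_\eps\in W^{2,\infty}$ (after periodisation on the torus) and $u_\eps^0\in L^2$, the method of characteristics gives a unique solution, see e.g.\ \cite{CLM}, and it satisfies both with equality.

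\begin{theorem}\label{thm:main}
Assume \eqref{K1}--\eqref{data} and let $u_\eps$ be weak solutions of \eqref{nl}. Along a subsequence $\eps\to0$,
\begin{align}
u_\eps(t)&\rightharpoonup u(t)&&\text{weakly in }L^1(\Omega),\text{ for every }t\in[0,T],\label{cv1}\\
p_\eps&\to p=Gu&&\text{strongly in }L^2(\Omega_T)\text{ and weakly in }L^2(0,T;H^1(\Omega)),\label{cv2}\\
u^i_\eps\nabla p^i_\eps&\rightharpoonup u^i\nabla p^i&&\text{weakly in }L^1(\Omega_T),\text{ for every }i.\label{cv3}
\end{align}
In particular $u$ solves \eqref{loc} in the sense of distributions, and $u(0)$ is the weak limit of the data. Moreover, for all $0<s<t\le T$, we have $\int_s^tW_\eps\to\int_s^tW$ and
\begin{equation}\label{eneq}
E(t)+\sum_i\int_s^t\!\!\int_\Omega u^i\nabla p^i\cdot(\nabla p^i+b^i)=E(s).
\end{equation}
\end{theorem}

\begin{remark}[Factorised kernels]\label{rem:fact}
Let $K$ be given by \eqref{fact} with arbitrary probability densities $\rho^i$, and let the distinct columns of $A$ be linearly independent. (A zero column gives a decoupled species and can be discarded.) For $z\in\mathbb C^N$ put $Y_I=\sum_{i\in I}\hat\rho^i(\xi)z_i$. Then
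\[
z^*\hat K(\xi)z=Y^*\Gamma Y,\qquad z^*P_I\hat K(\xi)P_Iz=\gamma^{II}|Y_I|^2 .
\]
As $\Gamma>0$, and $K^{ij}\geq0$ for $i\sim j$, all the assumptions on $K$ hold. Moreover $|Y|^2\le Cz^*\hat Kz$, so the proof of \eqref{cv2} also gives $\sum_{i\in I}\rho^i_\eps*u^i_\eps\to n^I$, strongly in $L^2(\Omega_T)$ and weakly in $L^2(0,T;H^1)$. When $A$ has rank $N$ the classes are singletons, and Sobolev interpolation yields the main theorem of \cite{DHPP}. Their rank one numerical example is the case of a single class.
\end{remark}

\begin{remark}[General kernels]
If all the $\gamma^{ij}$ equal the same positive number, \eqref{K2} is automatic. In particular, for $N=1$ the theorem applies to every even $K\in L^1$ with $\hat K\ge0$, $\int K>0$ and the mild lower bound in \eqref{K3}.

The sign of $\hat K$ is needed. Take $\Omega=\R^d$, $b=0$ and an even probability density $K\in W^{2,\infty}$ with $\hat K(\xi_0)<0$. Let $u_\eps^0=u^0\,(1+\cos(\xi_0\cdot x/\eps))$ with $0\le u^0\in C_c^\infty$, $u^0\ne0$. Since $K\geq0$, we have $\int_0^\infty W_\eps\le E_\eps(0)\to(1+\frac12\hat K(\xi_0))E(0)<E(0)$. But the porous medium solution issued from $u^0$ has $\int_0^\infty W=E(0)$, see \cite{Va}. By the lower semicontinuity \eqref{lsc} below, densities and fluxes cannot converge to those of this solution when $T$ is large.
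\end{remark}

The bounds are established in Sec.~\ref{ss:ap}, the limits are extracted in Sec.~\ref{ss:comp}, and the fluxes are identified in Sec.~\ref{ss:conv}.

\subsection{A priori estimates}\label{ss:ap}

\begin{proposition}\label{prop:ap}
Under the assumptions of Theorem~\ref{thm:main}, for all $i$, $t\in[0,T]$ and $\tau\in(0,T]$,
\begin{gather}
\int_\Omega\big(1+|x|+|\ln u^i_\eps(t)|\big)u^i_\eps(t)+\int_0^TD_\eps\le C,\label{ap1}\\
\sup_{[\tau,T]}E_\eps+\int_\tau^TW_\eps\le C\tau^{-\frac d{d+2}},\qquad \int_0^\tau\!\!\int_\Omega|F^i_\eps|\le C\tau^{\frac1{d+2}}.\label{ap2}
\end{gather}
\end{proposition}

\begin{proof}
We set $\cD=\int_0^T(1+D_\eps)$ and $a=\frac d{d+2}$.

\smallskip\noindent{\em Step 1. Energy bound.} Conservation of mass gives $|\hat u_\eps|\le C$. Splitting the frequencies at $|\xi|=R\ge1$, we find $E_\eps\le CR^d+R^{-2}D_\eps$, and therefore $E_\eps\le C(1+D_\eps)^a$. Choose $s\in(\tau/2,\tau)$ for which \eqref{en} holds and $1+D_\eps(s)\le2\cD/\tau$. Since $|\sum_i\int F^i_\eps\cdot b^i|\le\frac12W_\eps+C$ and $\cD\ge\tau$, we obtain
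\[
\sup_{[\tau,T]}E_\eps+\int_\tau^TW_\eps\le C(\cD/\tau)^a .
\]

\noindent{\em Step 2. Flux and first moment.} By the Cauchy--Schwarz inequality, $\int_{\tau/2}^\tau\int|F^i_\eps|\le C\cD^{a/2}\tau^{(1-a)/2}$. Summing over dyadic intervals gives the same bound on $(0,\tau)$. Testing the equation with truncations of $|x|$ then yields $\int|x|u^i_\eps(t)\le C+C\cD^{a/2}$.

\smallskip\noindent{\em Step 3. Entropy.} The inequality $-u\ln u\le|x|u+e^{-|x|}$ shows that $H(u_\eps(T))\ge-C-C\cD^{a/2}$. Thus \eqref{ent} gives $\cD\le C+C\cD^{a/2}$. As $\cD$ is finite, $\cD\le C$. The two previous steps and \eqref{ent} now give all the claims.
\end{proof}

\subsection{Compactness}\label{ss:comp}

By \eqref{ap1} and the Dunford--Pettis theorem, the $u_\eps(t)$ lie in a weakly compact subset of $L^1$. For a measurable set $B\subset\Omega_T$, \eqref{ap2} gives
\[
\iint_B|F^i_\eps|\le C\tau^{\frac1{d+2}}+C_\tau\Big(\iint_Bu^i_\eps\Big)^{1/2}.
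\]
Hence the fluxes are equi-integrable and tight, and $t\mapsto\int\varphi u^i_\eps(t)$ is equicontinuous for every test function $\varphi$. Along a subsequence, \eqref{cv1} holds and $F^i_\eps\rightharpoonup F^i$ weakly in $L^1(\Omega_T)$. The functional $(u,F)\mapsto\iint|F|^2/u$ is convex and lower semicontinuous. Therefore $F^i=u^iv^i$ for some vector fields $v^i$, and
\begin{equation}\label{lsc}
\sum_i\int_s^t\!\!\int_\Omega u^i|v^i|^2\le\liminf_{\eps\to0}\int_s^tW_\eps<\infty,\qquad 0<s<t\le T .
\end{equation}

For every bounded $\Phi$, \eqref{cv1} implies that $\widehat{\Phi u_\eps}(t,\xi)\to\widehat{\Phi u}(t,\xi)$ pointwise and boundedly. Since $\hat K(\eps\xi)\to G$, all the quadratic expressions restricted to $|\xi|\le R$ pass to the limit. Fatou's lemma gives $E,D\in L^1(0,T)$ and $E(t)<\infty$ for every $t>0$. As $\Gamma>0$, this means that $n^I\in L^2(0,T;H^1)$ and that $n^I(t)\in L^2$ for $t>0$.

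The frequencies $|\xi|>R$ contribute at most $C R^{-2}D_\eps$ to $E_\eps$ and to $\|p_\eps\|_{L^2}^2$. This proves \eqref{cv2} and
\begin{equation}\label{Ecv}
E_\eps\to E\quad\text{in }L^1(0,T)\text{ and, after a further extraction, almost everywhere.}
\end{equation}

It remains to see that multiplying by a test function does not create energy at high frequencies. We define the nonnegative quadratic forms
\[
Q_\eps(f)=\int_0^T\!\!\int\hat f^*\hat K(\eps\xi)\hat f\dd\xi\dd t,\qquad 0\le\eps\le1,
\]
and write $Q_\eps^{\le R}$ and $Q_\eps^{>R}$ for the contributions of $|\xi|\le R$ and $|\xi|>R$.

\begin{proposition}\label{prop:high}
For every class $I$ and every $\Phi\in C_c^\infty(\Omega_T)$,
\[
\lim_{R\to\infty}\ \limsup_{\eps\to0}\ Q_\eps^{>R}(\Phi P_Iu_\eps)=0 .
\]
\end{proposition}

\begin{proof}
Put $f_\eps=P_Iu_\eps$ and $f=P_Iu$. By \eqref{K2} and \eqref{ap1}, $Q_\eps^{>R}(f_\eps)\le CR^{-2}$. Hence
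\begin{equation}\label{norm}
Q_\eps(f_\eps)\to Q_0(f)=\gamma^{II}\|n^I\|^2_{L^2(\Omega_T)}.
\end{equation}

\noindent{\em Step 1. An $L^2$ bound at scale $\eps$.} Choose $\delta>0$ such that $|\hat K(\xi)-G|\le\gamma^{II}/2$ for $|\xi|\le\delta$. Let $\chi$ be a probability density with $\hat\chi$ supported in this ball, and $\chi_\eps=\eps^{-d}\chi(\cdot/\eps)$. Since $|\hat\chi|\le1$ and $\hat K\ge0$,
\[
Q_\eps(f_\eps)\ge\gamma^{II}\|\chi_\eps*n^I_\eps\|_{L^2(\Omega_T)}^2-\frac{\gamma^{II}}2\sum_{i\in I}\|\chi_\eps*u^i_\eps\|_{L^2(\Omega_T)}^2\ge\frac{\gamma^{II}}2\|\chi_\eps*n^I_\eps\|_{L^2(\Omega_T)}^2 .
\]
The last inequality uses that the $u^i_\eps$ are nonnegative. Let $\omega(z)=(1+|z|)^{-d-\sigma/2}$. From $\omega(z-y)\ge\omega(z)\omega(y)$ we get $\omega\le C\,\check\chi*\omega*\chi$, and so
\begin{equation}\label{omega}
\iint_{\Omega_T}n^I_\eps\;\omega_\eps*n^I_\eps\le C\|\omega\|_{L^1}\|\chi_\eps*n^I_\eps\|^2_{L^2(\Omega_T)}\le C .
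\end{equation}

\noindent{\em Step 2. A partition of unity.} We may assume $|\Phi|\le\frac12$, and we set $\Psi=\sqrt{1-\Phi^2}$. Omitting the time variable, the function
\[
\mu(x,y):=1-\Phi(x)\Phi(y)-\Psi(x)\Psi(y)=\tfrac12|\Phi(x)-\Phi(y)|^2+\tfrac12|\Psi(x)-\Psi(y)|^2
\]
satisfies $0\le\mu(x,x-z)\le C\min(1,|z|^2)\le C\eps^{\sigma/2}(1+|z|/\eps)^{\sigma/2}$. By \eqref{K3} and \eqref{omega},
\[
Q_\eps(\Phi f_\eps)+Q_\eps(\Psi f_\eps)-Q_\eps(f_\eps)
=-\sum_{i,j\in I}\iint_{\Omega_T}\!\int_{\R^d}K^{ij}_\eps(z)\,\mu(x,x-z)\,u^i_\eps(x)u^j_\eps(x-z)\le C\eps^{\sigma/2}.
\]
Using \eqref{norm} and the convergence of the low frequencies, we deduce
\[
\limsup_{\eps\to0}Q_\eps^{>R}(\Phi f_\eps)\le Q_0(f)-Q_0^{\le R}(\Phi f)-Q_0^{\le R}(\Psi f).
\]
As $R\to\infty$, the right-hand side tends to $\gamma^{II}\iint(1-\Phi^2-\Psi^2)(n^I)^2=0$.
\end{proof}

\subsection{Convergence}\label{ss:conv}

\noindent{\em Step 1. The flux of a class.} For $\Phi\in C_c^\infty(\Omega_T)$ and $1\le k\le d$, Plancherel's identity gives
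\[
\sum_{i\in I}\iint_{\Omega_T}\Phi\,u^i_\eps\,\p_kp^i_\eps=\int_0^T\!\!\int\big(\widehat{\Phi P_Iu_\eps}\big)^*\hat K(\eps\xi)\,\ii\xi_k\hat u_\eps\dd\xi\dd t .
\]
By the Cauchy--Schwarz inequality for $\hat K$, the frequencies $|\xi|>R$ contribute at most the square root of $Q^{>R}_\eps(\Phi P_Iu_\eps)\int_0^TD_\eps$. We let $\eps\to0$ and then $R\to\infty$. By Proposition~\ref{prop:high}, the integral converges to $\iint\Phi\,n^I\p_kp^I$. Thus $\sum_{i\in I}u^iv^i=n^I\nabla p^I$. It follows that
\begin{gather}
\p_tn^I=\dv S^I,\qquad S^I:=n^I(\nabla p^I+b^I),\label{red}\\
\sum_{i\in I}u^i|v^i|^2=n^I|\nabla p^I|^2+\sum_{i\in I}u^i|v^i-\nabla p^I|^2 .\label{var}
\end{gather}

\smallskip\noindent{\em Step 2. The energy equality.} Fix $0<s<t\le T$ and put $g^2=\sum_In^I(|\nabla p^I|^2+|b^I|^2)$. By \eqref{lsc} and \eqref{var}, $g\in L^2((s,t)\times\Omega)$. The energy density $e=e(n)=\frac12n\cdot\Gamma n$ is comparable to $|n|^2$. The symmetry of $\Gamma$ gives $\nabla e=\sum_In^I\nabla p^I$, hence
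\begin{equation}\label{gbound}
|S^I|+|\nabla e|\le C|n|^{1/2}g .
\end{equation}
Take a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and define $e_L(n)=\int_0^{e(n)}\zeta(r/L)\dd r$. The Hessian $\Lambda$ of $e_L$ is continuous and compactly supported.

Denote by a subscript $\delta$ the mollification in space by a smooth nonnegative kernel. By \eqref{red}, $n_\delta\in W^{1,1}(s,t;L^2)$ and
\[
\Big[\int_\Omega e_L(n_\delta)\Big]_s^t=-\sum_{I,J}\int_s^t\!\!\int_\Omega\Lambda_{IJ}(n_\delta)\,S^I_\delta\cdot\nabla n^J_\delta .
\]
We have $|S^I_\delta|^2\le2n^I_\delta\,(g^2)_\delta$, and $n_\delta$ is bounded wherever $\Lambda(n_\delta)\ne0$. So the integrand is at most $C_L\big((g^2)_\delta+|\nabla n_\delta|^2\big)$, which converges in $L^1$. We may therefore let $\delta\to0$, and obtain
\[
\Big[\int_\Omega e_L(n)\Big]_s^t=-\sum_I\int_s^t\!\!\int_\Omega\Big(\zeta\big(\tfrac eL\big)S^I\cdot\nabla p^I+\tfrac1L\zeta'\big(\tfrac eL\big)\,p^I\,S^I\cdot\nabla e\Big).
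\]
By \eqref{gbound}, the last term is at most $CL^{-1}|n|^2g^2\mathbf 1_{\{L\le e\le2L\}}\le Cg^2\mathbf 1_{\{e\ge L\}}$. Letting $L\to\infty$ by dominated convergence gives \eqref{eneq}.

\smallskip\noindent{\em Step 3. The flux of each species.} Take $s>0$ such that $E_\eps(s)\to E(s)$ and \eqref{en} holds along the whole subsequence. By \eqref{Ecv}, almost every $s$ is suitable. Fatou's lemma gives $E(T)\le\liminf E_\eps(T)$. By Step~1 and \eqref{K3}, $\sum_iF^i\cdot b^i=\sum_In^I\nabla p^I\cdot b^I$. Comparing \eqref{en} with \eqref{eneq}, we find
\[
\limsup_{\eps\to0}\int_s^TW_\eps\le\sum_I\int_s^T\!\!\int_\Omega n^I|\nabla p^I|^2=\int_s^TW .
\]
Together with \eqref{lsc} and \eqref{var}, this forces $u^i|v^i-\nabla p^i|^2=0$ almost everywhere, which is \eqref{cv3}. It also gives $\int_s^TW_\eps\to\int_s^TW$. Since \eqref{lsc} holds on each subinterval, the convergence holds on each of them as well. Theorem~\ref{thm:main} is proved. \qed

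\section{The case of dependent columns}\label{sec:counter}

We now show that the condition on the columns cannot be weakened in Theorem~\ref{thm:main}. Oscillations at scale $\eps$ lying in the kernel of $G$ may survive for a time of order one and hinder the relative motion of the species. A related effect, caused by dipoles, was found for signed particles in \cite{GMPS}.

\begin{theorem}\label{thm:counter}
Let $\Omega=\T^d$. Let $G$ be symmetric positive semidefinite, with positive diagonal, and assume that its distinct columns are linearly dependent. There exist an even probability density $\rho\in C_c^\infty(\R^d)$, an index $l$, a time $T>0$, and smooth solutions $u_\eps$ of \eqref{nl}, for $1/\eps\in\mathbb N$, with
\[
K^{ij}=\gamma^{ij}\rho*\rho,\qquad b^i=\gamma^{il}e_1,\qquad 0\le u^i_\eps\le3,
\]
such that $u_\eps$ converges weakly to a constant but \eqref{cv3} fails along every subsequence.

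After repeating one suitable column of $G$, one obtains bounded smooth solutions with a weak limit that is not a distributional solution of \eqref{loc}.
\end{theorem}

These drifts agree on each class, as required in \eqref{K3}. Theorems~\ref{thm:main} and~\ref{thm:counter} therefore give a characterisation. \emph{On the torus, densities and fluxes converge to those of \eqref{loc}, up to subsequences, for all kernels \eqref{fact}, all constant drifts in the range of $G$ and all data \eqref{data}, if and only if the distinct nonzero columns of $G$ are linearly independent.}

\subsection{Explicit solutions}

Let $\eta$ be the convolution of $(2\pi)^{-d}\mathbf 1_{[-\pi,\pi]^d}$ with an even mollifier, and $\rho=\eta\,(1+\cos x_1)$. Then $\hat\eta(ke_1)=0$ for all integers $k\ne0$. Hence $\hat\rho(ke_1)$ equals $1$ for $k=0$, $\frac12$ for $k=\pm1$, and $0$ for the other integers.

Choose a minimal set of indices whose columns are pairwise distinct and linearly dependent. It contains at least two indices. Two of its columns differ in some row $l$, so the numbers $b_i=\gamma^{il}$ are not all equal on this set. We give zero density to the other species and restrict $G$ to this set. Since $G\ge0$, the kernel of the restricted matrix consists of the linear relations between the chosen columns. By minimality it is spanned by a real vector $z^0$ with no zero entry. With $B=\operatorname{diag}(b_i)$, the vector $Bz^0$ is not parallel to $z^0$, so
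\begin{equation}\label{GB}
GBz^0\ne0 .
\end{equation}

We use the Poisson kernel ansatz that Ott and Antonsen introduced for coupled oscillators \cite{OA}. With $\vartheta=x_1/\eps$ and $z_i=z_i(t)\in\mathbb C$, let
\[
u^i_\eps=\re\frac{1+z_ie^{\ii\vartheta}}{1-z_ie^{\ii\vartheta}}=1+2\re\sum_{k\ge1}z_i^ke^{\ii k\vartheta},\qquad y=\frac{Gz}{4\eps}.
\]
If $|z_i|\le\frac12$, then $\frac13\le u^i_\eps\le3$. Our choice of $\rho$ gives $\p_1p^i_\eps=\ii y_ie^{\ii\vartheta}-\ii\bar y_ie^{-\ii\vartheta}$. For $k\ge1$, the coefficient of $e^{\ii k\vartheta}$ in $u^i_\eps(\p_1p^i_\eps+b_i)$ is thus $z_i^{k-1}(\ii y_i-\ii\bar y_iz_i^2+b_iz_i)$. Consequently $u_\eps$ solves \eqref{nl} as soon as
\begin{equation}\label{ode}
\eps\dot z_i=\ii b_iz_i-y_i+\bar y_iz_i^2 .
\end{equation}
The mean of $u^i_\eps\p_1p^i_\eps$ over a period is $f_{i,\eps}=-2\im(y_i\bar z_i)$.

\subsection{A priori estimates}

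Let $h=-\sum_i\ln(1-|z_i|^2)$ and $\cE=\frac14z^*Gz$. Since $y$ is in the range of $G$, we have $c\eps^2|y|^2\le\cE\le C\eps^2|y|^2$. We take $z(0)=z^0$, normalised so that $0<h(0)<\ln\frac43$.

\smallskip\noindent{\em Step 1. The oscillations persist.} From \eqref{ode}, $\eps\frac{\mathrm d}{\mathrm dt}|z_i|^2=-2(1-|z_i|^2)\re(\bar z_iy_i)$. Hence $\dot h=-2\cE/\eps^2\le0$, so the solution is global and $|z_i|<\frac12$. Next,
\begin{equation}\label{Eode}
\dot\cE=2\eps\re(y^*\dot z)=-\sum_ib_if_{i,\eps}-2\sum_i\big(|y_i|^2-\re(\bar y_i^2z_i^2)\big)\le-\sum_ib_if_{i,\eps}-\tfrac32|y|^2 .
\end{equation}
As $|f_{i,\eps}|\le|y_i|$, we get $\dot\cE\le C-c\,\cE/\eps^2$. Since $\cE(0)=0$, it follows that $\cE\le C\eps^2$. Thus $|y|\le C$ and $\dot h\ge-C$. There is therefore $T>0$, independent of $\eps$, such that $|z|\ge c$ on $[0,T]$.

\smallskip\noindent{\em Step 2. They produce a force.} Since $Gz=O(\eps)$, the vector $z$ is within $O(\eps)$ of $\mathbb Cz^0$. By \eqref{GB}, $w=\ii GBz$ satisfies $|w|\ge c$ on $[0,T]$ for small $\eps$. Applying $G$ to \eqref{ode} gives $w=4\eps^2\dot y+O(|y|)$. We multiply by $w^*$ and integrate by parts in time. As $\dot w=O(1/\eps)$, this gives
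\[
c\le\int_0^T|w|^2\le C\eps+C\int_0^T|y| .
\]
So $\int_0^T|y|^2\ge c$ for small $\eps$. Integrating \eqref{Eode}, we conclude that
\begin{equation}\label{defect}
\int_0^T\sum_ib_if_{i,\eps}\dd t\le-c<0 .
\end{equation}

\subsection{Failure of convergence}

The chosen densities converge weakly to $1$, so the limiting pressure is constant and $u^i\nabla p^i=0$. The fluxes are bounded and $2\pi\eps$-periodic in $x_1$. Their weak limits are therefore $f_i(t)e_1$, where $f_i$ is a weak-$*$ limit of $f_{i,\eps}$. By \eqref{defect}, $f_i\ne0$ for some $i$, and \eqref{cv3} fails.

Fix such a subsequence and such an $i$. Split this species into two identical ones, with data $\lambda u^{i,0}_\eps$ and $(1-\lambda)u^{i,0}_\eps$, where $\lambda(x_1)\in(0,1)$ is smooth, $2\pi$-periodic and not constant. This repeats column $i$ and leaves the pressures unchanged. The flow $X_\eps(t,x_1)$ of $-(\p_1p^i_\eps+b_i)$ is increasing in $x_1$ and commutes with the translation by $2\pi\eps$. So $X_\eps(t,x_1)-x_1$ varies by at most $2\pi\eps$ in $x_1$. Its average with the weight $u^{i,0}_\eps$ is $-\int_0^t(b_i+f_{i,\eps})$. Hence the first of the two species converges weakly to
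\[
\lambda\Big(x_1+\int_0^t(b_i+f_i)\Big).
\]
This function does not solve $\p_tu=b_i\p_1u$, which is what \eqref{loc} requires. Theorem~\ref{thm:counter} is proved. \qed

\begin{remark}[No drift, infinite mass]\label{rem:nodrift}
The drift can be generated by other species. In $\R^d$, take $b=0$ and \eqref{fact} with $A=(1,-1,1,-1)$, $\rho^1=\rho^2=\rho$ and $\rho^3=\rho^4=\eta$. Let $u^1_\eps,u^2_\eps$ be of the above form, and
\[
u^3=(x_1+e^{4t})^2,\qquad u^4=(x_1-e^{4t})^2 .
\]
Convolution with $\eta_\eps$ removes the oscillating modes, so $p^3_\eps=-p^4_\eps=4e^{4t}x_1$, and the last two equations hold exactly. The first two species feel the drifts $\pm4e^{4t}e_1$. The estimates above are unchanged when $B$ is multiplied by a smooth positive function of time. Splitting one species, we obtain smooth nonnegative solutions of a five-species system without drift, locally bounded uniformly in $\eps$, whose limit does not solve \eqref{loc}.
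\end{remark}

\section{The case of smooth data}\label{sec:smooth}

The data of Sec.~\ref{sec:counter} oscillate. For fixed smooth data, we can dispense with \eqref{K2} and \eqref{K3} as long as the limit stays smooth. We take $b=0$ and write $u^i=(\psi^i)^2$, which allows for vacuum. Both \eqref{nl} and \eqref{loc} then follow from
\begin{equation}\label{psi}
\p_t\psi^i=\nabla p^i\cdot\nabla\psi^i+\tfrac12\psi^i\Delta p^i,\qquad p=\cK u,\qquad u^i=(\psi^i)^2,
\end{equation}
with $\cK=K_\eps*$ or $\cK=G$. The $L^2$ distance between square roots is the Hellinger distance, used in \cite{JNS} for nonlocal systems with diffusion.

\begin{theorem}\label{thm:smooth}
Assume only \eqref{K1}. Let $m>\frac d2+3$ be an integer and $\psi^0\in H^m(\Omega)^N$. For $\cK=G$, Eq.~\eqref{psi} has a unique maximal solution $\psi\in L^\infty_{\rm loc}([0,T^*);H^m)$ with datum $\psi^0$, and $T^*\ge c\|\psi^0\|_{H^m}^{-2}$. For every $T<T^*$ and $\eps$ small enough, the solution $\psi_\eps$ with $\cK=K_\eps*$ and the same datum exists on $[0,T]$, and
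\[
\psi_\eps\to\psi\quad\text{in }C([0,T];H^{m-1}(\Omega)).
\]
If moreover $\int|x|^2|K|<\infty$ and $\int x_kK=0$ for all $k$, then
\[
\sup_{t\in[0,T]}\big(\|\psi_\eps-\psi\|_{L^2}+\|u_\eps-u\|_{L^1}+\|u_\eps-u\|_{L^2}\big)\le C\eps^2 .
\]
\end{theorem}

\subsection{A priori estimates}

We consider Fourier multipliers $\cK$ that preserve real functions and have a Hermitian symbol between $0$ and $\kappa$. Norms without index are $L^2$ norms, and $X=\sum_{|\alpha|\le m}\|\p^\alpha\psi\|^2$, $Y=\|\psi\|^2_{H^{m-1}}$.

\begin{proposition}\label{prop:smooth}
If $\psi$ solves \eqref{psi} and is continuous with values in every $H^k$, then
\begin{equation}\label{tame}
X'\le CYX .
\end{equation}
If $\psi,\tilde\psi\in L^\infty(0,T;H^m)$ solve \eqref{psi} with the multipliers $\cK,\tilde\cK$, then
\begin{equation}\label{stab}
\frac{\mathrm d}{\mathrm dt}\|\psi-\tilde\psi\|^2\le C'\|\psi-\tilde\psi\|^2+C'\|(\cK-\tilde\cK)\tilde u\|_{H^2}^2 .
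\end{equation}
Here $C$ depends only on $d,N,m,\kappa$, and $C'$ also on the norms of $\psi,\tilde\psi$ in $L^\infty(0,T;H^m)$.
\end{proposition}

\begin{proof}
\noindent{\em Step 1. Higher derivatives.} The norm $\|\psi\|$ is conserved, and Sobolev's embedding gives $\|\nabla\psi\|_\infty^2+\|\nabla^2p\|_\infty\le CY$. Set
\[
Z=\sum_{1\le|\alpha|\le m}\sum_i\int\nabla\p^\alpha u^i\cdot\nabla\p^\alpha p^i\ \ge\ \frac1\kappa\sum_{1\le|\alpha|\le m}\|\nabla\p^\alpha p\|^2 .
\]
For $1\le|\alpha|\le m$, omitting the index $i$, Leibniz's rule gives
\[
\p_t\p^\alpha\psi=\nabla p\cdot\nabla\p^\alpha\psi+\tfrac12\psi\Delta\p^\alpha p+R_\alpha,\qquad \psi\,\p^\alpha\psi=\tfrac12\p^\alpha u-\tilde R_\alpha .
\]
Here $R_\alpha$ is a sum of products of derivatives of $\nabla^2p$ and $\nabla\psi$, of total order $|\alpha|-1$. The same holds for $\nabla\tilde R_\alpha$ with two factors $\nabla\psi$. We use Moser's inequality \cite{Ma},
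\[
\|\p^\beta f\,\p^{\beta'}g\|\le C\big(\|f\|_\infty\|g\|_{H^{m-1}}+\|g\|_\infty\|f\|_{H^{m-1}}\big),\qquad|\beta|+|\beta'|\le m-1 .
\]
It gives $\|R_\alpha\|\le C(YX^{1/2}+Y^{1/2}Z^{1/2})$ and $\|\nabla\tilde R_\alpha\|\le C(YX)^{1/2}$. Multiplying the equation by $\p^\alpha\psi$, integrating by parts and summing, we get
\[
\tfrac12X'+\tfrac14Z\le CYX+C(YXZ)^{1/2}.
\]
Young's inequality gives \eqref{tame}.

\smallskip\noindent{\em Step 2. Stability.} Put $\delta=\psi-\tilde\psi$, $w=u-\tilde u$ and $r=(\cK-\tilde\cK)\tilde u$. Then $p-\tilde p=\cK w+r$ and $\|w\|\le C'\|\delta\|$. Since $\|\psi\|$ and $\|\tilde\psi\|$ are conserved, \eqref{psi} yields
\[
\frac{\mathrm d}{\mathrm dt}\|\delta\|^2=-\sum_i\int\big(\tilde\psi^i\nabla\psi^i-\psi^i\nabla\tilde\psi^i\big)\cdot\nabla(p^i-\tilde p^i).
\]
The first factor equals $\frac12\nabla w^i-\delta^i\nabla(\psi^i+\tilde\psi^i)$. So the right-hand side is at most
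\[
-\tfrac1{2\kappa}\|\nabla\cK w\|^2+\tfrac12\|w\|\,\|\Delta r\|+C'\|\delta\|\big(\|\nabla\cK w\|+\|\nabla r\|\big),
\]
and \eqref{stab} follows.
\end{proof}

\subsection{Compactness}

To construct solutions, we replace $\cK$ by $\cK e^{\nu\Delta}$ and $\psi^0$ by $e^{\nu\Delta}\psi^0$, with $\nu>0$. The new kernel has bounded derivatives of all orders, so characteristics give a global solution $\psi_\nu$ lying in every $H^k$. By \eqref{tame}, $\psi_\nu$ is bounded in $H^m$ on an interval of length $c\|\psi^0\|_{H^m}^{-2}$, independently of $\nu$ and $\cK$.

As $m\ge4$, the last term of \eqref{stab} for two parameters $\nu,\nu'$ is $O((\nu+\nu')^2)$. Hence $\psi_\nu$ is a Cauchy family in $C_tL^2$ and, by interpolation, in $C_tH^{m-1}$. Its limit solves \eqref{psi} and is unique by \eqref{stab}. By lower semicontinuity and iteration, the maximal solution satisfies
\begin{equation}\label{gron}
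X(t)\le X(0)\exp\Big(C\int_0^tY\Big).
\end{equation}
In particular it exists as long as $Y$ remains bounded.

\subsection{Convergence}

Let $T<T^*$ and $M=\sup_{[0,T]}\|\psi\|_{H^{m-1}}$. Let $[0,T_\eps]\subset[0,T]$ be the largest interval on which $\|\psi_\eps\|_{H^{m-1}}\le M+1$. By \eqref{gron}, $\psi_\eps$ is bounded in $H^m$ on this interval, uniformly in $\eps$. Then \eqref{stab} gives
\[
\sup_{[0,T_\eps]}\|\psi_\eps-\psi\|^2\le C\int_0^T\|K_\eps*u-Gu\|_{H^2}^2\dd t ,
\]
which tends to $0$ by dominated convergence in Fourier variables. By interpolation, $\psi_\eps-\psi\to0$ in $H^{m-1}$ uniformly on $[0,T_\eps]$. Hence $T_\eps=T$ for small $\eps$.

Under the moment conditions, $|\hat K(\eps\xi)-G|\le C\eps^2|\xi|^2$. Since $u\in L^\infty(0,T;H^4)$, the right-hand side above is $O(\eps^4)$. The bounds on $u^i_\eps-u^i=(\psi^i_\eps-\psi^i)(\psi^i_\eps+\psi^i)$ follow, and Theorem~\ref{thm:smooth} is proved. \qed

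\section{Conclusion and perspectives}\label{sec:concl}

The full rank assumption of \cite{DHPP} can be replaced by the linear independence of the distinct columns. This is the exact condition for the localisation limit to hold for all factorised kernels, all bounded data and all constant drifts in the range of $G$ on the torus. Whatever the rank, the limit also holds for smooth data up to the first singularity.

One case is not settled here: dependent distinct columns with no drift and finite mass, for rough data or after the time $T^*$. Our counterexamples use either a drift or an infinite mass. Remark~\ref{rem:nodrift} shows that a positive result valid for all matrices could not rest on local bounds alone. Such a result would also give global weak solutions for two species with different mobilities in several dimensions, a problem left open in \cite{El}.

\begin{thebibliography}{99}

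\bibitem{AZ} A.~Amassad and D.~Zhou. A deterministic particle method for the porous media equation. Preprint, 2025.

\bibitem{BE} M.~Burger and A.~Esposito. Porous medium equation and cross-diffusion systems as limit of nonlocal interaction. arXiv:2202.05030.

\bibitem{CEFS} J.~A. Carrillo, C.~Elbar, S.~Fronzoni, and J.~Skrzeczkowski. Rate of convergence for a nonlocal-to-local limit in one dimension. arXiv:2505.07015.

\bibitem{CEW} J.~A. Carrillo, A.~Esposito, and J.~S.-H. Wu. Nonlocal approximation of nonlinear diffusion equations. arXiv:2302.08248.

\bibitem{CLM} G.~Crippa and M.~L\'ecureux-Mercier. Existence and uniqueness of measure solutions for a system of continuity equations with non-local flow. {\em NoDEA}, 20:523--537, 2013.

\bibitem{DDMS} N.~David, T.~D\k{e}biec, M.~Mandal, and M.~Schmidtchen. A degenerate cross-diffusion system as the inviscid limit of a nonlocal tissue growth model. {\em SIAM J. Math. Anal.}, 56, 2024.

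\bibitem{DS} T.~D\k{e}biec and M.~Schmidtchen. Nonlocal approximation of an anisotropic cross-diffusion system. arXiv:2412.20188.

\bibitem{DHPP} M.~Doumic, S.~Hecht, B.~Perthame, and D.~Peurichard. Multispecies cross-diffusions: from a nonlocal mean-field to a porous medium system without self-diffusion. {\em J. Differential Equations}, 2024. arXiv:2306.01777.

\bibitem{DHJ} P.-\'E. Druet, K.~Hopf, and A.~J\"ungel. Hyperbolic--parabolic normal form and local classical solutions for cross-diffusion systems with incomplete diffusion. {\em Comm. Partial Differential Equations}, 48, 2023.

\bibitem{El} C.~Elbar. Global existence for a system without self-diffusion and different mobilities. arXiv:2604.14775.

\bibitem{ES} C.~Elbar and J.~Skrzeczkowski. On the inviscid limit connecting Brinkman's and Darcy's models of tissue growth with nonlinear pressure. {\em J. Math. Fluid Mech.}, 2025.

\bibitem{GMPS} A.~Garroni, P.~van Meurs, M.~A. Peletier, and L.~Scardia. Convergence and non-convergence of many-particle evolutions with multiple signs. {\em Arch. Ration. Mech. Anal.}, 235, 2020.

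\bibitem{HJ} K.~Hopf and A.~J\"ungel. Convergence of a finite-volume scheme and dissipative measure-valued--strong stability for a hyperbolic--parabolic cross-diffusion system. {\em Numer. Math.}, 2025.

\bibitem{Ja} M.~Jacobs. Existence of solutions to reaction cross diffusion systems. {\em SIAM J. Math. Anal.}, 55, 2023.

\bibitem{JNS} A.~J\"ungel, T.~T. Nguyen, and Z.~Sun. Weak-weak stability for multi-species nonlocal cross-diffusion systems with endpoint Lorentz kernels. arXiv:2611.28932.

\bibitem{JPZ} A.~J\"ungel, S.~Portisch, and A.~Zurek. Nonlocal cross-diffusion systems for multi-species populations and networks. {\em Nonlinear Anal.}, 219:112800, 2022.

\bibitem{LMG} P.-L. Lions and S.~Mas-Gallic. Une m\'ethode particulaire d\'eterministe pour des \'equations diffusives non lin\'eaires. {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 332:369--376, 2001.

\bibitem{Ma} A.~Majda. {\em Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, 1984.

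\bibitem{OA} E.~Ott and T.~M. Antonsen. Low dimensional behavior of large systems of globally coupled oscillators. {\em Chaos}, 18:037113, 2008.

\bibitem{SS} E.~Sandier and S.~Serfaty. Gamma-convergence of gradient flows with applications to Ginzburg--Landau. {\em Comm. Pure Appl. Math.}, 57:1627--1672, 2004.

\bibitem{Va} J.~L. V\'azquez. {\em The Porous Medium Equation: Mathematical Theory}. Oxford University Press, 2007.

\end{thebibliography}

\end{document}
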